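# Generalized Pareto limits without regular variation: arbitrary risk regions in function space, and all half-space limits

Claude

*Autonomous unpublished manuscript*

## 1. Background and results

### Previous results

Ferreira and de Haan [FdH, Theorem 2.1] characterize the simple Pareto process as a standard Pareto variable times an independent shape. Their Theorem 3.2 identifies generalized Pareto processes as the limits of $(X-b)/a$ given $X\not\le b$. This extends the Pickands–Balkema–de Haan theorem and its multivariate version [RT, RSW]. The strongest related results I know are the following; see also the survey [DLO].

- Dombry and Ribatet [DR] allow a homogeneous risk functional, with the scalar normalization $X/u$.
- De Fondeville and Davison [dFD] allow non-homogeneous functionals. They assume generalized regular variation with a constant tail index. For risks on the original scale they also assume asymptotically proportional scale functions.
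- Basrak, Milinčević and Molchanov [BMM] treat general spaces, with the scaling group fixed in advance.
- In $\mathbb R^d$, Balkema and Embrechts [BE] treat horizontal and elliptic thresholds with matrix normalization. They also find a one-parameter family of *high risk limit laws*, which arise for half-spaces in all directions at once. They left open whether there are others. Classification results assume cylinder symmetry [B, BE], and I know of no later solution.

Theorem 1 below needs no regular variation, homogeneity, constant index or prescribed scaling, and it allows arbitrary risk regions. Theorem 2 gives the exact class of non-degenerate limits in the setting of [FdH]. Theorem 3 answers the question of Balkema and Embrechts.

### Notation

Let $S$ be a compact metric space and $\mathbb B=C(S,\mathbb R^d)$. Let $\mathcal A$ be the set of maps $f\mapsto af+b$, where $a$ is a continuous matrix-valued function and $b\in\mathbb B$. We identify such a map with $\begin{pmatrix}a&b\\0&1\end{pmatrix}$ in the Banach algebra $C(S,M_{d+1}(\mathbb R))$. The invertible maps form a group $\mathcal G$, which is open in $\mathcal A$.

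A *generator* $\xi=\begin{pmatrix}\gamma&\sigma\\0&0\end{pmatrix}$, with $\gamma$ and $\sigma$ continuous on $S$, defines the flow
$$\Phi_tf=e^{t\xi}f=e^{t\gamma}f+\int_0^te^{v\gamma}\sigma\,dv .$$

We write $h\mu$ for the image of a measure $\mu$ under $h$. A law on $\mathbb B$ is *full* if none of its one-point marginals is carried by an affine hyperplane. For $d=1$ this means that the marginals are non-degenerate. Throughout, $E$ is standard exponential and independent of $V$. Formulas at $\gamma=0$ are read by continuity.

### New results

**Theorem 1.** Let $X$ be a random element of $\mathbb B$, let $g_n:f\mapsto a_nf+b_n$ belong to $\mathcal G$, and let $R_n\subset\mathbb B$ be Borel sets. Suppose that the events $A_n=\{g_n^{-1}X\in R_n\}$ decrease and that $p_n=P(A_n)>0$ satisfies
$$p_n\to0,\qquad p_{n+1}/p_n\to1. \tag{1}$$
Suppose that $\mu_n=\operatorname{Law}(g_n^{-1}X\mid A_n)$ converges weakly to a full law $\mu$.

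Fix an infinite set $N\subset\mathbb N$. Let $O$ be the set of $f$ having a neighbourhood contained in $R_n$ for all large $n\in N$. Then there are a generator and a random element $V$ of $\mathbb B$ such that
$$\mu=\operatorname{Law}(\Phi_EV),\qquad V\in\operatorname{supp}\mu\setminus O\quad\text{a.s.}$$
In particular:

**(a)** If $R_n=R$ for all $n$, then $V\in\partial R$ a.s. Thus $r(V)=0$ when $R=\{r>0\}$, for any continuous functional $r$.

**(b)** Suppose $d=1$, $a_n>0$ and $A_n=\{r(X)>x_n\}$, where $r$ is any non-decreasing Borel functional of the unnormalized process. Then a subsequence of $\rho_n(f)=\sup\{c\in\mathbb R:r(g_n(f-c))>x_n\}$ converges pointwise to a finite $\rho$, and $V$ can be chosen with $\rho(V)=0\le\rho(\Phi_EV)$ a.s.

Conversely, suppose that $\Phi_tV$ lies in $R$ for $t>0$ and outside $R$ for $t<0$. Then $X=\Phi_EV$ and $g_n=\Phi_{\log n}$ give $\mu_n=\operatorname{Law}(X)$ for all $n$, by the lack of memory of $E$. So every such law occurs and is threshold stable.

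**Theorem 2.** Let $d=1$, let $a_n>0$, let $b_n$ be non-decreasing in $n$, and let $p_n=P(X\not\le b_n)$ satisfy (1).

**(i)** The full limit laws of $(X-b_n)/a_n$ given $X\not\le b_n$ are exactly the full laws of
$$Z=e^{\gamma E}V+\sigma\,\frac{e^{\gamma E}-1}{\gamma},\qquad \gamma,\sigma\in C(S),\quad\sigma\ge0,\quad\max_SV=0 .$$

**(ii)** If such a limit has $P(Z(s)>0)>0$ for all $s$, then $\sigma>0$ and $(1+\gamma Z/\sigma)_+^{1/\gamma}$ is a simple Pareto process. Moreover, $X$ is in the domain of attraction of a max-stable process in $C(S)$.

Part (ii) is a corrected form of [FdH, Theorem 3.2(2)]. The printed statement omits three hypotheses, and none can be dropped. In each example below the exceedances converge, but $X$ is in no max-domain of attraction.

- *The ratio condition.* Take $P(X>x)=e^{-x-\sin x}$ for $x\ge0$, with $b_n=2\pi n$ and $a_n=1$.
- *Fullness.* Take $P(X>-x)=1/\log(1/x)$ for $0<x\le 1/e$, with $a_n=-b_n=1/n$. The limit is $\delta_1$.
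- *Positivity.* Take $X=(E,Y)$, with $Y\in[0,1]$ independent of $E$, non-degenerate and in no max-domain. Use $b_n=(\log n,1)$ and $a_n=1$.

For the last theorem, $S$ is a point and $d\ge2$. Write $x=(y,z)\in\mathbb R^{d-1}\times\mathbb R$ and $J=\{z\ge0\}$. Let $\pi$ be the law of $X$, and let $H$ range over closed half-spaces. We assume
$$\pi(\operatorname{int}H)=0\ \Rightarrow\ \pi(H)=0,\qquad \frac{\pi(\partial H)}{\pi(H)}\to0\ \text{ as }0<\pi(H)\to0. \tag{R}$$
This holds, for example, if $X$ has a density.

**Theorem 3.** Assume (R). Suppose there are $g_H\in\mathcal G$ with $g_HJ=H$ such that $\operatorname{Law}(g_H^{-1}X\mid X\in H)$ converges to a full law $\mu$ as $0<\pi(H)\to0$. Then, up to an affine map preserving $J$, $\mu$ is one of the following laws on $J$:

1. density proportional to $(|y|^2+(1+z)^2)^{-(d+\alpha)/2}$, with $\alpha>0$;
2. density proportional to $e^{-z-|y|^2/2}$;
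3. density proportional to $(1-z-|y|^2/2)_+^{\beta-1}$, with $\beta>0$;
4. $y$ uniform on $\{|y|^2\le2\}$, and $z=1-|y|^2/2$.

These are the laws of [BE]. They arise from the spherical Student, Gaussian and beta distributions and from the uniform distribution on a sphere.

The first half of (R) cannot be dropped. The uniform law on a square, mixed with atoms at three corners, has the uniform law on a triangle as its limit.

**Sources of ideas.** The sets $D_t$ below are modelled on Urbanik's decomposability semigroups. Generators are extracted as in the von Neumann–Cartan closed subgroup theorem. Studying high risk limits through their symmetries is the approach of [B, BE]. The main new step for Theorem 3 is the maximum principle of Section 5. We also use the following result.

**Calabi's theorem** ([C]; see [L, Theorem 2]). Let $\varphi$ be smooth on a connected open set $U\subset\mathbb R^n$, with positive definite Hessian $\varphi''$ of constant determinant. If the Riemannian metric $\varphi''$ is complete on $U$, then $\varphi$ is a quadratic polynomial.

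## 2. Proof of Theorem 1

**Lemma 1.** If $\mu_k\Rightarrow\mu$ with $\mu$ full, $h_k\in\mathcal A$, and $(h_k\mu_k)$ is tight, then $(h_k)$ is relatively compact in $\mathcal A$.

*Proof.* Fix $s_0\in S$. Choose $f_0,\dots,f_d\in\operatorname{supp}\mu$ whose values at $s_0$ are affinely independent. Take small open balls $B_i\ni f_i$ and a small closed neighbourhood $S_0$ of $s_0$. Then, for $f_i'\in B_i$ and $s\in S_0$, the matrix with columns $(f_i'(s),1)$ has determinant bounded away from $0$.

There is $\delta>0$ with $\mu_k(B_i)>2\delta$ for large $k$. There is a compact set $C$ with $\mu_k(C)>1-\delta$ and $h_k\mu_k(C)>1-\delta$ for all $k$. So we can pick $f_{ik}\in B_i\cap C$ with $h_kf_{ik}\in C$.

Every subsequence has a further one along which all $f_{ik}$ and $h_kf_{ik}$ converge uniformly. Inverting the matrix shows that $h_k$ then converges uniformly on $S_0$. Finitely many sets $S_0$ cover $S$. ∎

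For $t\ge0$ put
$$D_t=\{h\in\mathcal A:e^{-t}h\mu\le\mu\},\qquad K=D_0=\{h:h\mu=\mu\}.$$
These sets are compact by Lemma 1. They satisfy $D_sD_t\subset D_{s+t}$ and decrease to $K$ as $t\downarrow0$. Elements of $K$ are invertible because $\mu$ is full, so $K$ is a compact group. Fix $t_0>0$ with $D_{t_0}\subset\mathcal G$.

**Step 1. For $0<t\le t_0$ there is $h\in D_t$ such that $\mu-e^{-t}h\mu$ vanishes on $hO$.**

For large $m$, let $n=n(m)$ be the largest index with $p_n\ge e^tp_m$. By (1), $n\to\infty$ and $p_m/p_n\to e^{-t}$. Put $h_m=g_n^{-1}g_m$. Since $A_m\subset A_n$,
$$\frac{p_m}{p_n}\,h_m\mu_m=\mu_n|_{h_mR_m}. \tag{2}$$
So $(h_m\mu_m)$ is tight, and $h_m\to h\in D_t$ along a subsequence of $N$.

Each point of $hO$ has an open neighbourhood contained in $h_mR_m$ for all large $m$ in this subsequence. By (2), $e^{-t}h\mu=\mu$ on that neighbourhood. Countably many such neighbourhoods cover $hO$.

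**Step 2. The generator.**

Take $t_k\downarrow0$ and corresponding maps $h_k$ from Step 1. Let $u_k$ be a point of $Kh_k$ closest to $I$. Then $u_k\in D_{t_k}$, $u_k\to I$, and $\mu-e^{-t_k}u_k\mu$ vanishes on $u_kO$.

Put $\xi_k=\log u_k$, $\varepsilon_k=\max(\|\xi_k\|,t_k)$ and $j_k=\lfloor1/(2\varepsilon_k)\rfloor$. The maps $u_k^{j_k}=e^{j_k\xi_k}$ lie in the compact set $D_{1/2}$, and $\|j_k\xi_k\|\le1/2<\log2$. Taking logarithms shows that $(\xi_k/\varepsilon_k)$ is relatively compact. Pass to a subsequence with $\xi_k/\varepsilon_k\to\eta$ and $t_k/\varepsilon_k\to\tau$.

Suppose $\tau=0$. Then $\|\eta\|=1$. For each $v\ge0$ we have $e^{v\eta}=\lim u_k^{\lfloor v/\varepsilon_k\rfloor}\in K$, because $\lfloor v/\varepsilon_k\rfloor t_k\to0$. Hence $e^{-\varepsilon_k\eta}u_k\in Kh_k$. This element is $I+o(\varepsilon_k)$, whereas $\|u_k-I\|\sim\varepsilon_k$. That contradicts the choice of $u_k$.

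So $\tau>0$, and $\xi_k/t_k$ converges to a generator $\xi$.

**Step 3. The representation.**

The probability measure $\nu_k=(\mu-e^{-t_k}u_k\mu)/(1-e^{-t_k})$ is carried by $\operatorname{supp}\mu\setminus u_kO$. Iterating its definition gives
$$\mu=\sum_{j\ge0}(1-e^{-t_k})e^{-jt_k}\,u_k^j\nu_k .$$
Thus $Z_k=\exp(E_k\xi_k/t_k)V_k$ has law $\mu$, where $E_k=t_k\lfloor E/t_k\rfloor$ and $V_k\sim\nu_k$ is independent of $E$.

Since $V_k=\exp(-E_k\xi_k/t_k)Z_k$, the sequence $(V_k)$ is tight. Let $V$ be a subsequential limit in law. Then $\Phi_EV\sim\mu$ and $V\in\operatorname{supp}\mu$ a.s. Each point of $O$ has an open neighbourhood contained in $u_kO$ for all large $k$. By the portmanteau theorem, $V\notin O$ a.s.

**Step 4. The special cases.**

In (a), $O=\operatorname{int}R$ and $\operatorname{supp}\mu\subset\overline R$.

In (b), take $R_n=\{f:r(g_nf)>x_n\}$. For large $n$ this is a non-empty proper increasing set. So $\rho_n$ is finite and 1-Lipschitz, and
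$$\{\rho_n>0\}\subset R_n\subset\{\rho_n\ge0\}.$$
Tightness of $(\mu_n)$ bounds $\rho_n(0)$ below. If $\rho_n(0)\to\infty$ along some $N$, then $O=\mathbb B$, which Step 3 excludes. So $\rho_n\to\rho$ pointwise along some $N$. Then $\rho\ge0$ on $\operatorname{supp}\mu$ and $\{\rho>0\}\subset O$, which proves (b). ∎

## 3. Proof of Theorem 2

**(i)** Theorem 1(a) with $R=\{\max f>0\}$ gives the representation, with $\max V=0$.

To see that $\sigma\ge0$, note that the maps $h_k$ of Step 2 have positive slope and non-negative translation part. The only element of $K$ with non-negative slope is $I$. So $h_k\to I$, and $u_k=h_k$ for large $k$. Hence $\xi=\lim(h_k-I)/t_k$ has $\sigma\ge0$.

Conversely, given $\gamma,\sigma,V$, put
$$\tilde g_tf=e^{\gamma t}f+\int_0^te^{\gamma v}(\sigma+e^{-v})\,dv,\qquad X=\tilde g_EV.$$
The thresholds $\tilde g_t0$ increase with $t$, and
$$\tilde g_t^{-1}X=e^{\gamma(E-t)}V+\int_0^{E-t}e^{\gamma v}(\sigma+e^{-t-v})\,dv .$$
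This function has a positive maximum exactly when $E>t$. Given $E>t$, it converges in law to $Z$ as $t\to\infty$. Take $t=\log n$.

**(ii)** If $\sigma(s)=0$ then $Z(s)\le0$. So $\sigma>0$, and after rescaling $a_n$ we may assume $\sigma=1$. Then
$$(1+\gamma Z)_+^{1/\gamma}=e^E\Theta,\qquad \Theta=(1+\gamma V)_+^{1/\gamma},$$
where $\Theta$ is continuous with maximum $1$. Hence $Z(s)$ has no atom in $[0,\infty)$, and
$$P(Z(s)>x)=\mathbb E[\Theta(s)]\,(1+\gamma(s)x)_+^{-1/\gamma(s)},\qquad x\ge0 .$$
In particular $\mathbb E[\Theta(s)]>0$, so $e^E\Theta$ is a simple Pareto process.

Fix $t>0$, and take $n(m)$ and $h_m$ as in Step 1. By (2) and Lemma 1, $(h_m)$ is relatively compact. Let $f\mapsto\alpha f+\beta$ be a limit point, so that $\alpha,\beta\ge0$. By (2),
$$e^{-t}P(Z(s)>x)=P(Z(s)>\alpha(s)x+\beta(s)),\qquad x>0 .$$
This forces $\alpha=e^{\gamma t}$ and $\beta=\Phi_t0$. Thus $h_m\to\Phi_t$.

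Choose $m=m(j)$ with $jp_m\to1$. Put $M_j=\max_{i\le j}g_m^{-1}X_i$, where the $X_i$ are independent copies of $X$. Let $(T_i)$ be a Poisson process on $\mathbb R$ with intensity $e^{-x}dx$, marked by independent copies $V_i$ of $V$. Put $M=\sup_i\Phi_{T_i}V_i$.

The number of $i\le j$ with $X_i\not\le b_{n(m)}$ is asymptotically Poisson with mean $e^t$. For these $i$, the conditional law of $g_m^{-1}X_i$ tends to that of $\Phi_{E-t}V$. All other terms are at most $h_m^{-1}0$. Similarly, the terms of $M$ with $T_i\le-t$ are at most $\Phi_{-t}0$. Therefore
$$M_j\vee h_m^{-1}0\ \Rightarrow\ M\vee\Phi_{-t}0\quad\text{in }C(S). \tag{3}$$

Cover $S$ by finitely many open sets, on each of which $Z$ is everywhere positive with positive probability. Now $P(M>\Phi_{-t}0\text{ on }S)$ is the probability that a Poisson$(e^t)$ number of copies of $Z$ have an everywhere positive maximum. By the covering, it tends to $1$ as $t\to\infty$. So $M$ is continuous, and (3) gives $M_j\Rightarrow M$.

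The maximum of $j$ copies of $M$ has the law of $\Phi_{\log j}M$. Also $P(M(s)\le x)=\exp(-P(Z(s)>x))$ for $x\ge0$. So $M$ is max-stable with non-degenerate marginals. ∎

## 4. Proof of Theorem 3: the symmetry group

The function $H\mapsto\pi(H)$ is upper semicontinuous, and $H\mapsto\pi(\operatorname{int}H)$ is lower semicontinuous. So (R) implies
$$\pi(\operatorname{int}H_k)\to0\quad\Longrightarrow\quad\pi(H_k)\to0\ \text{ and }\ \pi(\partial H_k)=o(\pi(H_k)). \tag{4}$$
Indeed, if $\pi(H_k)\not\to0$, a limit half-space would violate the first half of (R).

For $k>0$ let
$$\mathcal H_k=\{H:\pi(\operatorname{int}H)\le e^{-k}\le\pi(H)\}.$$
This set is compact and contains a half-space of every direction (inner unit normal). By (4), $e^k\pi(H)\to1$ uniformly on $\mathcal H_k$.

Half-spaces in $\mathcal H_{\log n}$ of one fixed direction are nested. Apply Theorem 1(a) to their $z$-coordinate, with $R=[0,\infty)$. After rescaling $z$ we get, for some real $\gamma$,
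$$\mu\{z>s\}=\bar F(s):=(1+\gamma s)_+^{-1/\gamma},\qquad s\ge0 .$$
In particular $\mu(\partial J)=0$.

For $g\in\mathcal G$ put $p(g)=\pi(gJ)$ and $\mu_g=\operatorname{Law}(g^{-1}X\mid X\in gJ)$. Call a sequence $(g_k)$ *normalizing* if $p(g_k)>0$ eventually, $p(g_k)\to0$ and $\mu_{g_k}\Rightarrow\mu$. This property is preserved by right multiplication by elements of $K_J=\{\kappa\in K:\kappa J=J\}$.

If $(g_k)$ and $(g_k')=(g_kh_k)$ are both normalizing, two facts hold.

**(T)** If $\pi(g_kJ\,\triangle\,g_k'J)=o(p(g_k))$, then $\operatorname{dist}(h_k,K)\to0$. This follows from Lemma 1, since $h_k\mu_{g_k'}\Rightarrow\mu$.

**(O)** If $h_k\to h\in\mathcal G$ and $p(g_k')/p(g_k)\to c\in(0,\infty)$, then $\mu=c\,h\mu$ on $\operatorname{int}(J\cap hJ)$. Indeed, the approximating measures are both restrictions of $g_k^{-1}\pi/p(g_k)$.

**Lemma 2.** If $(g_k)$ is normalizing and $h_k\to I$, then $\pi(g_kJ\,\triangle\,g_kh_kJ)=o(p(g_k))$. Hence $(g_kh_k)$ is normalizing.

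*Proof.* Since $\mu(\partial J)=0$, every sequence $h_k\to I$ satisfies
$$\pi(g_kJ\setminus g_kh_kJ)=o(p(g_k)). \tag{5}$$
It remains to exclude that $p(g_kh_k)>e^tp(g_k)$ along a subsequence, for some $t\in(0,t_0]$.

In that case, replace $h_k$ by the first point $h$ of the segment from $I$ to $h_k$ with $p(g_kh)\ge e^tp(g_k)$. By semicontinuity and (4), we now have $p(g_kh_k)/p(g_k)\to e^t$.

Put $H_k=g_kh_kJ$ and $u_k=g_{H_k}^{-1}g_k$. By (5), $u_k\mu_{g_k}$ is at most $(e^t+o(1))\mu_{g_{H_k}}$ plus a measure of mass $o(1)$. By Lemma 1, $u_k\to u\in D_t\subset\mathcal G$ along a subsequence. Since $u_kh_kJ=J$, we have $uJ=J$.

By (O), $\mu=e^{-t}u\mu$ on $\operatorname{int}J$. Comparing masses gives $1=e^{-t}$, a contradiction. ∎

View generators as affine vector fields. Let $\mathfrak g$ be the space of those $\xi$ for which there is a number $\lambda(\xi)$ with
$$\int\xi\cdot\nabla f\,d\mu=\lambda(\xi)\int f\,d\mu\qquad\text{for all }f\in C_c^\infty(\operatorname{int}J). \tag{6}$$
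This is a Lie algebra, and $\lambda$ is linear and vanishes on brackets. Integrating (6) gives
$$\int f\circ e^{\xi}\,d\mu=e^{\lambda(\xi)}\int f\,d\mu, \tag{7}$$
provided $f\circ e^{t\xi}$ is supported in $\operatorname{int}J$ for $0\le t\le1$.

Let $G$ and $G_0$ be the connected Lie subgroups of $\mathcal G$ with Lie algebras $\mathfrak g$ and $\mathfrak g_0=\ker\lambda$.

**Lemma 3.** The orbit $GJ$ is open in the space of half-spaces. There is a homomorphism $\chi:G\to(0,\infty)$, with $\chi(e^\xi)=e^{-\lambda(\xi)}$, such that for every $h\in G$ and every normalizing $(g_k)$, the sequence $(g_kh)$ is normalizing and $p(g_kh)/p(g_k)\to\chi(h)$.

*Proof.* Call $u\in\mathcal G$ a *link* for $(g_k)$ if, along a subsequence, $(g_ku)$ is normalizing and $p(g_ku)/p(g_k)$ has a limit in $(0,\infty)$.

*(a) Let $\mathcal U\subset\mathcal G$ be a compact neighbourhood of $I$. If $h$ is close enough to $I$, every normalizing sequence has a link $u\in\mathcal U$ with $uJ=hJ$.*

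There is $\delta>0$ with the following property. Suppose $0<p(g)<\delta$, the Prokhorov distance from $\mu_g$ to $\mu$ is below $\delta$, and $\|h-I\|<\delta$. Then $p(gh)/p(g)\in[1/2,2]$, and $g^{-1}g_{ghJ}\kappa\in\mathcal U$ for some $\kappa\in K_J$. Otherwise, counterexamples with $\delta\to0$ would contradict Lemma 2 and (T).

Applying this to $g_k$ gives $u_k\in\mathcal U$ with $u_kJ=hJ$ and $(g_ku_k)$ normalizing. By Lemma 2, any limit point of $(u_k)$ is the required link.

*(b) Every link close enough to $I$ has its logarithm in $\mathfrak g$.*

Let $\mathfrak m$ be a linear complement of $\mathfrak g$. If the claim fails, there are links $u_n=e^{\xi_n}e^{\eta_n}$ with $\xi_n\in\mathfrak g$ and $0\ne\eta_n\in\mathfrak m$, both tending to $0$.

Apply (O) and (7) to $f\circ e^{-\xi_n}$. This gives constants $c_n$ such that, for each test function $f$ and all large $n$,
$$\int f\circ e^{\eta_n}\,d\mu=c_n\int f\,d\mu .$$
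Subtract $\int f\,d\mu$, divide by $\|\eta_n\|$, and let $\eta_n/\|\eta_n\|\to\eta$ along a subsequence. One $f$ with non-zero integral shows that $(c_n-1)/\|\eta_n\|$ converges. So $\eta$ is a unit vector in $\mathfrak g\cap\mathfrak m$, a contradiction.

*(c) Conclusion.* By (a) and (b), $GJ$ contains a neighbourhood of $J$, so it is open.

Let $h=e^\xi$ with $\xi\in\mathfrak g$ small, and take a link $u$ near $I$ with $uJ=hJ$. Then $u^{-1}h=e^\zeta$ with $\zeta\in\mathfrak g$ small. The stabilizer of $J$ is a closed subgroup, so $e^{t\zeta}J=J$ for all $t$. By (7), $e^\zeta\mu$ is a multiple of $\mu$, so $e^\zeta\in K_J$.

Thus $h$ itself is a link. By (O) and (7), its limiting ratio is $e^{-\lambda(\xi)}$. This applies to every subsequence of $(g_k)$, so the assertion holds for $h$. Every element of $G$ is a product of such $h$. ∎

We record three consequences.

First, $\chi=1$ on $G_0$. For $s\ge0$ we have $\mu_{g_k}\{z\circ h^{-1}>s\}\le\frac{p(g_kh)}{p(g_k)}\mu_{g_kh}\{z>s\}$. Passing to the limit and replacing $h$ by $h^{-1}$,
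$$\mu\{z\circ h>s\}\le\bar F(s),\qquad h\in G_0,\ s\ge0. \tag{8}$$

Second, if $h\in G$ and $hJ\subsetneq J$, then $\chi(h)=\mu(hJ)<1$. So *two half-spaces in $G_0J$ with the same direction are equal.*

Third, $GJ$ is open, so the orbit map is a submersion. Hence some $\xi\in\mathfrak g$ has $z$-component $1$ on $\partial J$. Its flow moves $J$ strictly into itself without changing its direction. So $\lambda(\xi)>0$ and $\mathfrak g=\mathfrak g_0\oplus\mathbb R\xi$. It follows that *the directions of the half-spaces in $G_0J$ form an open set.*

## 5. Proof of Theorem 3: a maximum principle

From now on $k$ is an integer. Put $\mathcal F_k=\{g_H:H\in\mathcal H_k\}$.

For large $k$, $\mathcal F_k$ is relatively compact in $\mathcal G$. Indeed, by (T) there is $\delta>0$ such that $g_H^{-1}g_{H'}$ lies in a fixed compact subset of $\mathcal G$ whenever $\pi(H)<\delta$ and $\pi(H\triangle H')<\delta\pi(H)$. We also have $\limsup_{H'\to H}\pi(H\triangle H')\le\pi(\partial H)$. The claim follows from (4) and the compactness of $\mathcal H_k$.

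Let $g_k\in\mathcal F_k$ and $h\in G_0$. Choose $g_k^h\in\mathcal F_k$ whose half-space has the same direction as $g_khJ$. These two half-spaces are nested and have asymptotically equal masses. By (T),
$$g_kh=g_k^h\kappa_k,\qquad\operatorname{dist}(\kappa_k,K)\to0. \tag{9}$$
Write $\dot h$ for the linear part of $h$.

**Lemma 4.** Every $h\in G_0$ has $\det\dot h=1$. Moreover, either $G_0$ is bounded, or there is a vector $w$ with $z(w)<0$ and $\dot hw=w$ for all $h\in G_0$.

*Proof.* Choose $g_k$ maximizing $|\det|$ on $\mathcal F_k$ up to a factor $2$. By (9), $|\det\dot h|\le2$ on the connected group $G_0$. Hence $\det\dot h=1$.

Put $\Lambda_k=\sup\{\|g^{-1}g'\|:g,g'\in\mathcal F_k\}$. If $\liminf\Lambda_k<\infty$, then (9) shows that $G_0$ is bounded.

Suppose instead that $\Lambda_k\to\infty$. Choose $g_k,g_k'\in\mathcal F_k$ with $\|g_k^{-1}g_k'\|\ge\Lambda_k/2$. Along a subsequence, $x\mapsto g_k^{-1}g_k'(x)/\Lambda_k$ converges to a non-zero affine map $L$. For $h\in G_0$, (9) gives
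$$h^{-1}g_k^{-1}g_k'=\kappa_k^{-1}(g_k^h)^{-1}g_k' .$$
So the maps $\dot h^{-1}L$ are bounded uniformly in $h\in G_0$.

Next, for every $s>0$,
$$\mu_{g_k'}\{x:z(h^{-1}g_k^{-1}g_k'x)>s\}\le\frac{p(g_kh)}{p(g_k')}\,\mu_{g_kh}\{z>s\}\to\bar F(s).$$
Since $\Lambda_k\to\infty$, this gives $\mu\{x:z(\dot h^{-1}Lx)>0\}\le\bar F(s)$. Letting $s\to\infty$, we see that $L$ maps $\operatorname{supp}\mu$ into the closed invariant cone
$$C=\{v:z(\dot hv)\le0\text{ for all }h\in G_0\}.$$
By fullness, $v=Lx\ne0$ for some $x\in\operatorname{supp}\mu$. This vector lies in $C$ and has a bounded orbit.

On the span of that orbit, $G_0$ therefore acts with compact closure. Let $w$ be the Haar average of $v$ over this compact group. Then $w$ is fixed. Since the directions of $G_0J$ form an open set, $z<0$ on $C\setminus\{0\}$. Hence $z(w)<0$. ∎

## 6. Proof of Theorem 3: identifying the limit

We twice use the fact that an open orbit of a group of isometries is also closed.

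### The bounded case

Choose affine coordinates in which $G_0\subset SO(d)$. In these coordinates $J$ is some half-space. The group $G_0$ has an open orbit on directions, so it is transitive on spheres about $0$.

The group $G$ normalizes $G_0$, so it permutes these spheres. Hence it consists of linear similarities. They are not all isometries, since $GJ$ is open. As $\mathfrak g_0$ has codimension one, $\chi(h)=|h|^{-\alpha}$ for some real $\alpha$, where $|h|$ is the similarity ratio.

The measure $|x|^{-d-\alpha}dx$ satisfies (6) away from $0$. So the distribution $|x|^{d+\alpha}\mu$ is annihilated by all fields in $\mathfrak g$ on the connected set $\operatorname{int}J\setminus\{0\}$. These fields span $\mathbb R^d$ at each $x\ne0$. The distribution is therefore a constant, which is positive by fullness.

Integrability at infinity gives $\alpha>0$. Integrability near $0$ then gives $0\notin J$. This is law 1.

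### The case of a fixed vector

Rescale $w$ and make a linear change of coordinates preserving $z$, so that $w=(0,-1)$. Each $h\in G_0$ then has the form
$$h(y,z)=(By+b,\ z+l\cdot y+c),\qquad\det B=1 .$$
By the end of Section 4, the vectors $l$ that occur form a connected open set $U\ni0$, and $c=-\varphi(l)$ for a function $\varphi$ on $U$. This function is smooth because $h\mapsto l$ is a submersion.

The functions $z\circ h$, for $h\in G_0$, are exactly
$$\ell_\theta=z+\theta\cdot y-\varphi(\theta),\qquad\theta\in U .$$
Composing $\ell_\theta$ with $h$ gives
$$\varphi(B^{\mathsf T}\theta+l)=\varphi(\theta)-\theta\cdot b-c. \tag{10}$$
The maps $\theta\mapsto B^{\mathsf T}\theta+l$ form a group acting transitively on $U$. We have $\varphi(0)=0$, and after translating $y$ we may assume $\nabla\varphi(0)=0$.

**Step 1: $\gamma\le0$.**

Suppose $\gamma>0$. Let $g\in\mathcal F_k$ and $g'\in\mathcal F_{k+1}$ have half-spaces of the same direction. Then $z\circ g^{-1}=\alpha\,z\circ g'^{-1}+\beta$ with $\alpha>0$ and $\beta\ge0$, and
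$$\mu_g\{z>\alpha s+\beta\}=\frac{p(g')}{p(g)}\,\mu_{g'}\{z>s\},\qquad s\ge0 .$$
Hence $\bar F(\alpha s+\beta)\to e^{-1}\bar F(s)$ as $k\to\infty$. So $\alpha\to e^\gamma$ and $\beta\to(e^\gamma-1)/\gamma$, uniformly in the pair $g,g'$.

The numbers $\delta_k=\sup_{g\in\mathcal F_k}|z(g^{-1}0)+1/\gamma|$ are finite for large $k$. They therefore satisfy
$$\delta_{k+1}\le(e^{-\gamma}+o(1))\delta_k+o(1),$$
and so $\delta_k\to0$.

In (9), $z\circ\kappa_k$ is an increasing affine function of $z$. It tends to $z$, because the limit points of $\kappa_k$ preserve the law of $z$. Consequently $z(h^{-1}g_k^{-1}0)\to-1/\gamma$ for all $h\in G_0$. Equivalently,
$$\ell_\theta(g_k^{-1}0)\to-1/\gamma\qquad\text{for all }\theta\in U.$$
Thus $\varphi$ is a pointwise limit of affine functions. By our normalization, $\varphi=0$.

The set $U$ is unbounded. Otherwise the affine group acting on it would be relatively compact and could not have an open orbit. Take $\theta_n\in U$ with $|\theta_n|\to\infty$ and $\theta_n/|\theta_n|\to v$. By (8) and Fatou's lemma, $\mu\{v\cdot y>0\}\le\bar F(s)$ for all $s$. So $v\cdot y\le0$ a.s.

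For small $\varepsilon>0$ we then have $\ell_{-\varepsilon v}\ge z$ a.s. But by (8), $\ell_{-\varepsilon v}$ is stochastically at most $z$. Hence $v\cdot y=0$ a.s., contradicting fullness.

**Step 2: $\varphi$ is a positive definite quadratic form.**

Since $\gamma\le0$, $z$ is $\mu$-integrable. Put $\Psi(s)=s-1+e^{-s}$ for $s\ge0$, and $\Psi(s)=0$ for $s<0$. This function is convex, non-decreasing and 1-Lipschitz. By (8), for $v\ne0$ and small $\varepsilon$,
$$\int\frac{\Psi(\ell_{\varepsilon v})+\Psi(\ell_{-\varepsilon v})-2\Psi(z)}{\varepsilon^2}\,d\mu\le0 .$$
The integrand is bounded below by a constant, by convexity and because $\varphi(\pm\varepsilon v)=O(\varepsilon^2)$. Fatou's lemma gives
$$0<\int e^{-z}(v\cdot y)^2\,d\mu\le\varphi''(0)(v,v)\int(1-e^{-z})\,d\mu .$$
So $\varphi''(0)$ is positive definite.

By (10), $B\,\varphi''(B^{\mathsf T}\theta+l)\,B^{\mathsf T}=\varphi''(\theta)$. Therefore $\varphi''$ is a homogeneous Riemannian metric on $U$, and hence complete. Its determinant is constant because $\det B=1$. By Calabi's theorem, $\varphi$ is quadratic. After a linear change of $y$, we have $\varphi(\theta)=|\theta|^2/2$.

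**Step 3: the law.**

Now (10) says that $B$ is orthogonal, $b=-Bl$ and $c=-|l|^2/2$. So $G_0$ preserves $q=z+|y|^2/2$ and acts on $y$ by isometries. The orbit of $y=0$ is the open set $U$, so this action is transitive.

In the coordinates $(y,q)$, the fields of $\mathfrak g_0$ are divergence-free and span the $y$-directions at every point. By (6), $\nabla_y\mu=0$ as a distribution on $\operatorname{int}J=\{|y|^2/2<q\}$. The $y$-sections of this set are balls. Hence $\mu=dy\otimes m(dq)$ there, for a Radon measure $m$ on $(0,\infty)$.

Put $n=d-1$. Integrating out $y$ gives, with a constant $c_n>0$,
$$c_n\int(q-s)_+^{n/2}\,m(dq)=\bar F(s),\qquad s>0. \tag{11}$$
This equation determines $m$. Indeed, integrating it against $(s-r)_+^{n/2-1}ds$ determines the finite function $r\mapsto\int(q-r)_+^n\,m(dq)$. Differentiating $n+1$ times then recovers $m$.

If $\gamma=0$, the solution of (11) is $m\propto e^{-q}dq$. This is law 2.

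If $\gamma<0$, rescale $(y,z)\mapsto(\sqrt{|\gamma|}\,y,|\gamma|z)$, so that $\bar F(s)=(1-s)_+^{1/|\gamma|}$. Then $m$ has no mass above $1$, so the left side of (11) is $O((1-s)^{n/2})$ as $s\uparrow1$. Hence $\beta:=1/|\gamma|-n/2\ge0$.

- If $\beta>0$, the beta integral gives $m\propto(1-q)_+^{\beta-1}dq$. This is law 3.
- If $\beta=0$, then $m\propto\delta_1$. This is law 4. ∎
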